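\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\wt}{wt}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}

\begin{document}

\title{Toric varieties of Dynkin quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

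\begin{abstract}
Every Dynkin quiver gives rise to a smooth toric variety, whose fan is the cluster fan of Marsh, Reineke and Zelevinsky. We prove that the nef cone of this variety is spanned by a basis of the second integral cohomology group, and that in these generators the cohomology ring has a quadratic Gr\"obner basis, whose normal monomials we describe explicitly. This solves, for all Dynkin quivers, a problem raised by Chapoton in 2005. Our method also gives a monomial basis, indexed by semibricks, for the cohomology of the toric variety of the $g$-vector fan of any $\tau$-tilting finite algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we determine the nef cone of the toric variety $X_Q$ attached to an arbitrary Dynkin quiver $Q$, and use it to describe the cohomology ring of $X_Q$. The rays of the fan of $X_Q$ are the positive roots and the negative simple roots, and its maximal cones are the clusters. For alternating quivers, this fan was introduced by Fomin and Zelevinsky \cite{FZ}, and it is the normal fan of a generalised associahedron \cite{CFZ}. Marsh, Reineke and Zelevinsky \cite{MRZ} defined it for all orientations by means of rigid representations; see also \cite{BMRRT}. The underlying simplicial complex does not depend on the orientation, but the toric variety does.

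Chapoton \cite{Ch} proposed a conjectural picture for the cohomology of these varieties: the ample cone should single out a basis of $H^2(X_Q)$, hence a distinguished system of generators of the ring, and suitable monomials in these generators should form a basis of the whole cohomology. He checked his expectations for small alternating quivers of type $A$. He proved a part of them for the linearly oriented quiver of type $A$, for which he found a monomial basis and a multiplication rule. To our knowledge, no such basis has been obtained for other families of quivers.

We establish this picture for every Dynkin quiver. We construct a class $\nu_i$ for each vertex $i$ and a class $\nu_M$ for each non-injective indecomposable representation $M$. These classes form a basis of $H^2(X_Q,\ZZ)$ and span the nef cone. To each such $M$ we attach a subtree of $Q$, its \emph{core}, and we prove that $H^\bullet(X_Q,\ZZ)$ has a basis of monomials
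\[
\prod_{i\in K}\nu_i\prod_{M\in\calS}\nu_M,
\]
where there are no nonzero morphisms between distinct members of $\calS$, and the cores of the members of $\calS$ are disjoint from $K$. These are the normal monomials of a quadratic Gr\"obner basis.

Let us compare this with what is known. Any shelling of a unimodular fan gives a basis of monomials in the boundary divisors \cite[Sec.~5.2]{Fu}, but those divisors are usually not nef. The Koszul property of our rings over a field follows from Fr\"oberg's theorem \cite{Fr}, which does not supply a Gr\"obner basis. For $g$-vector fans of cluster algebras of finite type, the nef cone is known to be simplicial \cite{ABHY,BCDMTY,PPPP}, and we borrow from those papers the use of Auslander--Reiten sequences. This covers the nef cone of $X_Q$ for alternating $Q$, whose fan is linearly isomorphic to a $g$-vector fan \cite{RS}. For other orientations the fan of $X_Q$ need not be a $g$-vector fan (Remark~\ref{rem:notg}), and a new family of inequalities is needed.

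Our main tool is the Harder--Narasimhan polytope of a module, introduced by Baumann, Kamnitzer and Tingley \cite{BKT} and studied further in \cite{Fei,AHIKM}. A face of such a polytope is a polytope of the same kind for a smaller category, and we use this to show that a certain matrix of mixed volumes is unitriangular. That argument applies to the $g$-vector fan of any $\tau$-tilting finite algebra, for instance to the Coxeter fan of any Weyl group. It turns the equality between the Betti numbers and the numbers of semibricks, proved in \cite{AHIKM}, into a basis. The closest results of this kind that we know of are the basis of nef monomials for Chow rings of matroids due to Backman, Eur and Simpson \cite{BES} and, in degree two, the Minkowski basis of shard polytopes of Padrol, Pilaud and Ritter \cite{PPR}.

Two questions are left untouched. We do not consider the denominator fans of seeds whose quivers have oriented cycles. Also, the coefficients of a product $\nu_M\nu_{M'}$ are determined below by a unitriangular system of equations, and we have no closed formula for them in general.

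Here is the plan of the paper. Section~\ref{sec:background} collects the results that we quote. In Section~\ref{sec:semibricks}, we prove a criterion for Gr\"obner bases and apply it to $g$-vector fans (Theorem~\ref{th:gfan}). In Section~\ref{sec:nef}, we compute the nef cone of $X_Q$ (Theorem~\ref{th:nef}). In Section~\ref{sec:ring}, we describe the cohomology ring (Theorem~\ref{th:main}) and compare our basis with antichains of positive roots (Corollary~\ref{cor:antichains}).

\section{Background and conventions}\label{sec:background}

Algebras and modules are finite-dimensional over an algebraically closed field $\kk$, and modules are considered up to isomorphism. We write $\hom(M,N)$ for $\dim\Hom(M,N)$, and $[M]$ for the dimension vector of $M$. Toric varieties are complex, and cohomology has integer coefficients.

\subsection{Toric varieties}

We refer to \cite{CLS,Fu} for the following facts. Let $\Sigma$ be a complete unimodular fan in a real vector space $V$ with a lattice, and let $X$ be its toric variety. The group $H^\bullet(X)$ is free, its rank is the number of maximal cones, and the even Betti numbers form the $h$-vector of $\Sigma$. A function on $V$ is called \emph{piecewise linear} if it is linear on each cone and integral on the lattice. The group $H^2(X)$ consists of piecewise linear functions modulo linear ones, and we denote a function and its class by the same letter.

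A class $f$ is nef if and only if the function $f$ is convex, and this can be checked across each wall of $\Sigma$ separately. In that case $f$ is the support function of a lattice polytope $\Pi(f)\subset V^*$. We denote by $\Pi(f)^x$ the face on which $x\in V$ is maximal; it depends only on the germ of $f$ at $x$.

Let $\sigma$ be a cone of codimension $k$, let $x$ be in its relative interior, and let $f_1,\ldots,f_k$ be convex. The faces $\Pi(f_j)^x$ are parallel to $\sigma^\perp$. Their normalised mixed volume is the degree $\int_\sigma f_1\cdots f_k$ of the product on the orbit closure corresponding to $\sigma$. Fix a basis $b_1,\ldots,b_k$ of the lattice in $\sigma^\perp$. We say that $b_j$ \emph{occurs} in a face if some difference of two points of that face has a nonzero coefficient at $b_j$.

\begin{lemma}\label{lem:mixed}
If $\int_\sigma f_1\cdots f_k\ne0$, then the functions can be renumbered so that $b_j$ occurs in $\Pi(f_j)^x$ for all $j$. If $\Pi(f_j)^x$ is a translate of the segment $[0,b_j]$ for all $j$, then $\int_\sigma f_1\cdots f_k=1$.
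\end{lemma}

\begin{proof}
If the mixed volume is nonzero, the faces contain segments with linearly independent directions \cite[Sec.~5.1]{Sch}. Some term in the expansion of the determinant of these directions is then nonzero. The second statement is the normalisation of the mixed volume.
\end{proof}

\subsection{Stability and semibricks}\label{sec:stability}

A \emph{brick} over an algebra $A$ is a module with endomorphism ring $\kk$. A \emph{semibrick} is a set of bricks with no nonzero morphisms between distinct members. A full subcategory is \emph{wide} if it is closed under kernels, cokernels and extensions. Taking simple objects is a bijection from wide subcategories to semibricks; see \cite{As1}.

Let $\theta$ be a real linear form on dimension vectors. Let $\calT_\theta$ consist of the modules all of whose nonzero quotients $N$ have $\theta([N])>0$, and let $\overline{\calF}_\theta$ consist of the modules all of whose submodules $N$ have $\theta([N])\le0$. These form a torsion pair \cite{BKT}. The modules $M\in\overline{\calF}_\theta$ with $\theta([M])=0$ form a wide subcategory $\calW_\theta$. For a module $M$, we denote by $t_\theta M$ its torsion submodule, and by $w_\theta M$ the largest submodule of $M/t_\theta M$ that belongs to $\calW_\theta$.

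Suppose that $A$ is \emph{$\tau$-tilting finite}, which is equivalent to having finitely many bricks \cite{DIJ}. The $g$-vectors of $\tau$-rigid pairs define a fan $\Sigma(A)$ in the space of forms $\theta$. We need only the following properties of this fan.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} It is complete and unimodular, and the number of its maximal cones equals the number of semibricks \cite{AIR,DIJ,As1}.
\item\label{G2} The categories $\calT_\theta$ and $\calW_\theta$ are constant on the relative interior of each cone $\sigma$ \cite{BST,Yu,As2}. We write $\calW_\sigma$ for the latter.
\item\label{G3} The dimension vectors of the simple objects of $\calW_\sigma$ form a basis of the lattice in $\sigma^\perp$ \cite[Sec.~4]{As2}. Every wide subcategory is of the form $\calW_\sigma$ \cite{Yu,As1}.
\end{enumerate}

\subsection{Dynkin quivers}\label{sec:dynkin}

A \emph{Dynkin quiver} is an orientation $Q$ of a disjoint union of diagrams of types $A$, $D$, $E$; in particular, it is a forest. We identify a full subquiver with its set of vertices, and write $e_i$ for the standard basis of $\RR^Q$. The indecomposable projective and injective representations are denoted by $P_i$ and $I_i$. The Euler form
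\[
\langle x,y\rangle=\sum_i x_iy_i-\sum_{i\to j}x_iy_j
\]
is unimodular, and $\langle[U],[M]\rangle=\hom(U,M)-\dim\Ext^1(U,M)$. A representation $U$ is \emph{rigid} if $\Ext^1(U,U)=0$, and \emph{sincere} if it is nonzero at each vertex.

The following facts are classical \cite{ASS}. The indecomposable representations are rigid bricks, and taking dimension vectors identifies them with the positive roots. There is no cycle of nonzero non-invertible morphisms between them. For any two of them, at least one of the spaces $\Hom$ and $\Ext^1$ vanishes. Quotients of injective representations are injective, so there is no nonzero morphism from an injective representation to a non-injective indecomposable one.

For a representation or a subcategory $U$, let $U^\perp$ consist of all $M$ with $\Hom(U,M)=0=\Ext^1(U,M)$. We shall use two further results.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} If $U$ is rigid, then the forms $\langle[U'],-\rangle$, for $U'$ an indecomposable summand of $U$, span a cone $\sigma$ of $\Sigma(\kk Q)$, and $\calW_\sigma=U^\perp$. The maximal cones of $\Sigma(\kk Q)$ correspond to the basic tilting representations of the full subquivers of $Q$ \cite{AIR,As2}.
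\item\label{Q2} The map $\calV\mapsto\calV^\perp$ permutes the wide subcategories. Each wide subcategory $\calV$ has a projective generator $U$, which is rigid and satisfies $U^\perp=\calV^\perp$ \cite{GL,IT}.
\end{enumerate}

\section{Semibrick monomials}\label{sec:semibricks}

This section contains the two ingredients that do not depend on the choice of a quiver: a way to recognise a quadratic Gr\"obner basis, and a description of faces of Harder--Narasimhan polytopes.

\subsection{A criterion for Gr\"obner bases}

Let $X$ be a smooth complete toric variety. Suppose that we are given finitely many classes in $H^2(X)$, each with a positive integer \emph{weight}, and that some pairs of distinct classes are declared \emph{compatible}. The weight of a formal monomial in these classes is the sum of the weights of its factors. We call a monomial \emph{normal} if its factors are distinct and pairwise compatible.

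\begin{lemma}\label{lem:criterion}
Assume that the number of normal monomials equals the rank of $H^\bullet(X)$. Assume also that for every normal monomial $b$ there is an additive map $\ell_b\colon H^\bullet(X)\to\ZZ$ such that $\ell_b(b)=1$, and $\ell_b(m)=0$ for every monomial $m\ne b$ with $\wt(m)\le\wt(b)$. Then:
\begin{enumerate}
\item the normal monomials form a basis of $H^\bullet(X)$;
\item every other monomial is an integer combination of normal monomials of smaller weight;
\item these expansions of the non-normal quadratic monomials form a Gr\"obner basis of the ideal of relations, for any monomial order refining the weight.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $(\ell_b(b'))$ indexed by normal monomials is unitriangular. Hence the map $(\ell_b)_b$ is a surjection between free abelian groups of the same rank. It is therefore an isomorphism, and (1) follows.

Let $m=\sum c_bb$ be the expansion of a non-normal monomial, and take $b$ of maximal weight with $c_b\ne0$. Then $\ell_b(m)=c_b\ne0$, so $\wt(m)>\wt(b)$. This proves (2).

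By (2), the leading monomials of the relations in (3) are the non-normal quadratic monomials. The monomials not divisible by any of them are the normal ones, and they are linearly independent by (1). This proves (3).
\end{proof}

\subsection{Harder--Narasimhan polytopes}

Let $A$ be $\tau$-tilting finite.

\begin{definition}[Harder--Narasimhan polytope \cite{BKT}]
For a module $M$, we put
\[
h_M(\theta)=\max_{N\subset M}\theta([N]).
\]
Thus $\Pi(h_M)$ is the convex hull of the dimension vectors of submodules of $M$.
\end{definition}

The following description of its faces goes back to \cite{BKT}; we include the proof.

\begin{lemma}\label{lem:faces}
The function $h_M$ is piecewise linear on $\Sigma(A)$. Let $\theta$ be in the relative interior of a cone $\sigma$. The space of directions of the face $\Pi(h_M)^\theta$ is spanned by the vectors $[S]$, where $S$ runs over the composition factors of $w_\theta M$ in $\calW_\sigma$. If $M$ is a simple object of $\calW_\sigma$, this face is the segment $[0,[M]]$.
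\end{lemma}

\begin{proof}
Let $N\subset M$. Since $(N+t_\theta M)/N$ is a quotient of $t_\theta M$, we have $\theta([N])\le\theta([N+t_\theta M])$, with equality only if $t_\theta M\subset N$. If $t_\theta M\subset N$, then $N/t_\theta M\in\overline{\calF}_\theta$. So $\theta([N])\le\theta([t_\theta M])$, with equality precisely when $N/t_\theta M\in\calW_\theta$.

The submodules maximising $\theta$ are therefore the preimages of the subobjects of $w_\theta M$ in $\calW_\sigma$. By \ref{G2}, they depend only on $\sigma$, which gives the first claim. Their dimension vectors differ by combinations of the composition factors, and each factor is the quotient of two consecutive terms of a composition series. The other claims follow.
\end{proof}

\begin{theorem}\label{th:gfan}
Let $A$ be $\tau$-tilting finite, and let $X$ be the toric variety of $\Sigma(A)$. The products $\prod_{B\in\calS}h_B$, where $\calS$ runs over all semibricks, form a basis of $H^\bullet(X)$. The relations between the classes $h_B$ of bricks have a quadratic Gr\"obner basis whose leading monomials are the products $h_Bh_{B'}$ with $\Hom(B,B')\ne0$.
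\end{theorem}

\begin{proof}
We give $h_B$ the weight $\dim B$, and call two bricks compatible if they form a semibrick. By \ref{G1}, the number of normal monomials is the rank of $H^\bullet(X)$.

For a semibrick $\calS=\{S_1,\ldots,S_k\}$, use \ref{G3} to choose a cone $\sigma$ such that $\calS$ is the set of simple objects of $\calW_\sigma$. Consider the functional $\int_\sigma$, extended by zero to the other degrees. By Lemmas~\ref{lem:mixed} and~\ref{lem:faces}, its value on $h_{S_1}\cdots h_{S_k}$ is $1$. By the same lemmas, if it is nonzero on $h_{B_1}\cdots h_{B_k}$, then after renumbering each $S_j$ is a subquotient of $B_j$. In that case $\sum\dim B_j>\sum\dim S_j$, unless $B_j=S_j$ for all $j$. So Lemma~\ref{lem:criterion} applies.
\end{proof}

The Coxeter fan of every Weyl group is the $g$-vector fan of a classical or generalised preprojective algebra \cite{AHIKM}, so this theorem covers toric varieties of Weyl chambers of all types.

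\section{The nef cone}\label{sec:nef}

From now on, $Q$ is a Dynkin quiver. In this section, we construct the distinguished generators and prove that they span the nef cone.

\subsection{The cluster fan}

\begin{definition}[cluster fan \cite{MRZ}]
Let $U$ be a rigid representation, and let $J$ be a set of vertices at which $U$ vanishes. Consider the cone in $\RR^Q$ spanned by the dimension vectors of the indecomposable summands of $U$ and by the vectors $-e_j$, $j\in J$. These cones form the \emph{cluster fan} $\Sigma_Q$. We denote its toric variety by $X_Q$.
\end{definition}

This fan is complete and unimodular, and its maximal cones correspond to the basic tilting representations of the full subquivers of $Q$ \cite{MRZ,BMRRT}. Each cone lies in a closed orthant. For a full subquiver $Q'$, the cones contained in $\RR^{Q'}$ form the fan $\Sigma_{Q'}$.

\begin{lemma}\label{lem:projection}
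The restriction of a rigid representation to a full subquiver $Q'$ is rigid. Consequently, the coordinate projection $\RR^Q\to\RR^{Q'}$ maps each cone of $\Sigma_Q$ into a cone of $\Sigma_{Q'}$.
\end{lemma}

\begin{proof}
The space $\Ext^1(U,U)$ is the cokernel of the standard map
\[
\bigoplus_i\Hom_\kk(U_i,U_i)\to\bigoplus_{i\to j}\Hom_\kk(U_i,U_j).
\]
The corresponding cokernel for $Q'$ is a quotient of it.
\end{proof}

\begin{lemma}\label{lem:hom}
If $U$ is rigid, then $\hom(U,M)=h_M(\langle[U],-\rangle)$ for every $M$.
\end{lemma}

\begin{proof}
For $N\subset M$, we have $\langle[U],[N]\rangle\le\hom(U,N)\le\hom(U,M)$. Let $N$ be the sum of the images of all morphisms $U\to M$. Then the second inequality is an equality. So is the first, because $N$ is a quotient of a power of $U$ and $\Ext^1(U,-)$ is right exact.
\end{proof}

\subsection{The generators}

For a vertex $i$, consider the set consisting of $i$ and all vertices joined to $i$ by an oriented path, in either direction. Let $Y(i)$ be the representation with $\kk$ at these vertices, zero elsewhere, and identity maps between the nonzero spaces. It is indecomposable. We put $y_i=[Y(i)]$.

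\begin{definition}[distinguished generators]
For a vertex $i$, we set $\nu_i(x)=\max(0,-x_i)$. For a non-injective indecomposable representation $M$, we define a piecewise linear function $\nu_M$ on $\Sigma_Q$ by
\[
\nu_M([U])=\hom(U,M)\quad\text{for $U$ indecomposable},\qquad
\nu_M(-e_i)=\nu_M(y_i-e_i)-\nu_M(y_i).
\]
\end{definition}

The first formula determines $\nu_M$ on the positive orthant, so the second one makes sense. By linearity on cones, the first formula holds for every rigid $U$. The choice of $Y(i)$ is explained by the following extremal property.

\begin{lemma}\label{lem:extremal}
Fix a vertex $i$ and a representation $M$. For a representation $Y$ with $\dim Y_i=1$, let $Y^\circ$ be its restriction to $Q\setminus\{i\}$, extended by zero, and put
\[
\delta(Y)=\hom(Y^\circ,M)-\hom(Y,M).
\]
Then $\delta(Y)\le\delta(Y(i))$.
\end{lemma}

\begin{proof}
Identify $Y_i$ with $\kk$. Let $C$ be a component of $Q\setminus\{i\}$ adjacent to $i$. Exactly one arrow joins $i$ to a vertex $j$ of $C$. Let $Z$ be the summand of $Y^\circ$ supported on $C$.

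Suppose that this arrow is $i\to j$. It is represented by a vector in $Z_j$, that is, by a morphism $P_j\to Z$, and $P_j$ is supported on $C$. Let $Y'$ be obtained from $Y$ by replacing $Z$ and this vector by $P_j$ and its generator. Then $Y$ is the pushout of $P_j\subset Y'$ along $P_j\to Z$, so there is an exact sequence
\[
0\to P_j\to Y'\oplus Z\to Y\to0 .
\]
Applying $\Hom(-,M)$, we obtain $\hom(Y',M)+\hom(Z,M)\le\hom(P_j,M)+\hom(Y,M)$, which says that $\delta(Y)\le\delta(Y')$.

Suppose that the arrow is $j\to i$. It is represented by a linear form on $Z_j$, that is, by a morphism $Z\to I_j$. Let $Y'$ be obtained by replacing $Z$ and this form by $I_j$ and its canonical form. Now $Y$ is a pullback, and the exact sequence
\[
0\to Y\to Y'\oplus Z\to I_j\to0
\]
gives $\delta(Y)\le\delta(Y')$ again.

Performing these replacements for all $C$ turns $Y$ into $Y(i)$, up to a summand supported on the other components of $Q$. Such a summand does not contribute to $\delta$.
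\end{proof}

\begin{theorem}\label{th:nef}
The classes $\nu_i$ and $\nu_M$ form a basis of the lattice $H^2(X_Q)$, and they span the nef cone. In particular, $X_Q$ is projective.
\end{theorem}

\begin{proof}
We first exhibit the dual basis. For a non-injective indecomposable $M$, let
\[
0\to M\to E\to\tau^{-1}M\to0
\]
be the Auslander--Reiten sequence. Its middle term is rigid. Indeed, if $\Ext^1(E_1,E_2)\ne0$ for indecomposable summands of $E$, then $\Hom(E_2,\tau E_1)\ne0$, and we obtain a cycle $E_2\to\tau E_1\to M\to E_2$. Consider the functionals
\begin{align*}
\mu_M(f)&=f([M])+f([\tau^{-1}M])-f([E]),\\
\rho_i(f)&=f(-e_i)+f(y_i)-f(y_i-e_i).
\end{align*}
Both are of the form $f(u)+f(v)-f(u+v)$. Hence they are defined on $H^2(X_Q)$ and are nonnegative on nef classes.

Since $E$ is rigid, $\mu_M(\nu_{M'})$ is the dimension of the cokernel of $\Hom(E,M')\to\Hom(M,M')$. By the defining property of Auslander--Reiten sequences, it equals $1$ if $M=M'$ and $0$ otherwise. The equalities $\mu_M(\nu_i)=0$, $\rho_i(\nu_M)=0$ and $\rho_i(\nu_j)=\delta_{ij}$ hold by construction. The number of our classes is the number of positive roots, which is the rank of $H^2(X_Q)$. So these classes form a basis, and every nef class is a nonnegative combination of them.

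It remains to show that they are convex. This is clear for $\nu_i$. For $\nu_M$, we consider a wall of $\Sigma_Q$ and distinguish two cases.

Suppose that the wall meets an open orthant. On that orthant, $\nu_M$ is the sum of a linear function of the negative coordinates and a function of the positive coordinates. The latter is convex by Lemma~\ref{lem:hom}.

Otherwise, the wall lies in a hyperplane $x_i=0$. One of the two adjacent maximal cones is obtained by adding the ray $-e_i$. The other is obtained by adding a ray $[Y]$, where $Y$ is indecomposable, and $\dim Y_i=1$ by unimodularity. By Lemma~\ref{lem:projection}, the projection of the second cone to the hyperplane lies in a cone of $\Sigma_{Q\setminus\{i\}}$. That cone contains the wall, which is maximal in $\Sigma_{Q\setminus\{i\}}$, so $[Y]-e_i$ belongs to the wall. Convexity across the wall therefore means that
\[
\nu_M(-e_i)\ge\nu_M([Y]-e_i)-\nu_M([Y]).
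\]
Since $Y^\circ$ and $Y(i)^\circ$ are rigid, the two sides are $\delta(Y(i))$ and $\delta(Y)$, and Lemma~\ref{lem:extremal} applies.

Finally, a complete toric variety whose nef cone has full dimension is projective.
\end{proof}

\begin{remark}\label{rem:notg}
For the quiver $1\to2\to3$, the fan $\Sigma_Q$ is not isomorphic to a $g$-vector fan. A $g$-vector fan has two opposite maximal cones whose interiors meet none of the hyperplanes spanned by walls, because those hyperplanes are orthogonal to dimension vectors. The only opposite maximal cones of $\Sigma_Q$ are the one spanned by $e_1,-e_2,e_3$ and its negative. Their interiors meet the hyperplane $x_1=x_3$, which contains the wall spanned by $(1,1,1)$ and $(0,1,0)$.
\end{remark}

\section{The cohomology ring}\label{sec:ring}

In this section, we first determine on which coordinates each generator depends. This gives the weights and the compatibility relation to which we apply Lemma~\ref{lem:criterion}.

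\subsection{Cores and subquivers}

\begin{definition}[core]
The \emph{core} of an indecomposable representation $M$, denoted $\core(M)$, is the smallest subtree of $Q$ containing all vertices $v$ with $\langle e_v,[M]\rangle\ne0$.
\end{definition}

Let $Q'$ be a full subquiver, and let $p\colon\RR^Q\to\RR^{Q'}$ be the projection. Let $B$ be an indecomposable representation of $Q'$, supported on a component $C$ of $Q'$. Call a vertex $v\notin C$ \emph{upstream} if the shortest path from $v$ to $C$ exists and is oriented towards $C$. We extend $B$ from $C$ to a representation $\widehat B$ of $Q$ as follows. At an upstream vertex whose path ends at $c\in C$, we place the space $B_c$, and we use identity maps along these paths. At all other vertices outside $C$ we place zero.

\begin{proposition}\label{prop:extension}
The map $B\mapsto\widehat B$ is a bijection from the non-injective indecomposable representations of $Q'$ to the non-injective indecomposable representations of $Q$ whose core is contained in $Q'$. For such $B$ and $B'$, we have
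\[
\Hom(\widehat B,\widehat{B'})=\Hom(B,B'),\qquad
\core(\widehat B)=\core(B),\qquad
\nu_{\widehat B}=\nu_B\circ p .
\]
\end{proposition}

\begin{proof}
Let $U$ be a representation of $Q$. A morphism $U|_C\to B$ extends uniquely to a morphism $U\to\widehat B$, by composing with the maps of $U$ along the paths from upstream vertices. Thus
\begin{equation}\label{eq:adjunction}
\Hom(U,\widehat B)=\Hom(U|_{Q'},B).
\end{equation}
On a component of $Q'$ other than $C$, the representation $\widehat B$ is either zero or a power of the injective representation attached to the vertex closest to $C$. So $\widehat B|_{Q'}$ is the direct sum of $B$ and an injective representation. Since injective representations have no nonzero morphisms to $B'$, formula \eqref{eq:adjunction} gives the equality of the $\Hom$ spaces. In particular, $\widehat B$ is a brick. It determines $B$, and it is not injective, since restrictions of injective representations are injective. Evaluating on the vectors $e_v$ shows that $\langle x,[\widehat B]\rangle=\langle p(x),[B]\rangle$, so the cores agree.

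For surjectivity, let the core of $M$ lie in a component $C$ of $Q'$. For $v\notin C$, we have $\langle e_v,[M]\rangle=0$. Hence both $\Hom$ and $\Ext^1$ from the simple representation at $v$ to $M$ vanish, that is, the map
\[
M_v\to\bigoplus_{v\to u}M_u
\]
is bijective. If $v\notin C$ is not upstream, every arrow starting at $v$ ends at another such vertex. Since $Q$ is acyclic, $M$ vanishes at all these vertices. It follows that at an upstream vertex, the arrow pointing towards $C$ is represented by a bijection. Therefore $M$ is the extension of $M|_C$ described above. This restriction is indecomposable, since extension is additive. It is not injective, since the injective representation of $C$ at $c$ extends to $I_c$.

By Lemma~\ref{lem:projection} and \eqref{eq:adjunction}, the function $\nu_B\circ p$ is piecewise linear and agrees with $\nu_{\widehat B}$ on the positive orthant. It remains to check that $\rho_i(\nu_B\circ p)=0$ for all $i$. This is clear if $i\notin Q'$. If $i\in Q'$, then $p(y_i)$ is the sum of the analogous vector $y'_i$ for $Q'$ and a nonnegative vector $z$ supported on the components of $Q'$ not containing $i$. The function $\nu_B$ is additive with respect to the components of $Q'$. So the contributions of $z$ cancel, and we are left with $\nu_B(-e_i)+\nu_B(y'_i)-\nu_B(y'_i-e_i)=0$.
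\end{proof}

Taking $Q'=\core(M)$, we see that $\nu_M$ depends only on the coordinates $x_v$ with $v\in\core(M)$. We also see that $M$ is determined by its core together with the dimensions of its spaces on the core.

\subsection{The Gr\"obner basis}

\begin{definition}[weights and compatibility]
We put
\[
\wt(\nu_i)=1,\qquad \wt(\nu_M)=\sum_{v\in\core(M)}(1+\dim M_v).
\]
The following pairs of generators are compatible, and no others:
\begin{itemize}
\item $\nu_i$ and $\nu_j$, for $i\ne j$;
\item $\nu_i$ and $\nu_M$, for $i\notin\core(M)$;
\item $\nu_M$ and $\nu_{M'}$, for $\Hom(M,M')=0=\Hom(M',M)$.
\end{itemize}
\end{definition}

Note that $\wt(\nu_M)\ge2$. By Proposition~\ref{prop:extension}, the normal monomials are precisely the products
\begin{equation}\label{eq:normal}
b(K,\calS)=\prod_{i\in K}\nu_i\prod_{B\in\calS}\nu_{\widehat B},
\end{equation}
where $K$ is a set of vertices and $\calS$ is a semibrick of $Q\setminus K$ with no injective members.

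\begin{lemma}\label{lem:count}
Let $\calS$ be a semibrick of a Dynkin quiver with no injective members. Then $\calS$ is the set of simple objects of $U^\perp$ for some sincere rigid representation $U$. The number of such semibricks is the number of basic tilting representations.
\end{lemma}

\begin{proof}
By \ref{Q2}, every semibrick is the set of simple objects of $\calV^\perp$ for a unique wide subcategory $\calV$. It has no injective members if and only if $\calV^\perp$ contains no $I_v$, since every simple quotient of $I_v$ in $\calV^\perp$ is an injective representation. Now $I_v\in\calV^\perp$ if and only if all objects of $\calV$ vanish at $v$. So our condition says that $\calV$ has full support, or equivalently that its projective generator $U$ is sincere. This proves the first claim.

For a quiver $Q$, let $s(Q)$ be the number of wide subcategories with full support, and $t(Q)$ the number of basic tilting representations. By \ref{G1} and \ref{Q1}, we have $\sum_Ks(Q\setminus K)=\sum_Kt(Q\setminus K)$ for every $Q$. Hence $s=t$ by induction on the number of vertices.
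\end{proof}

\begin{theorem}\label{th:main}
For every Dynkin quiver $Q$, the monomials \eqref{eq:normal} form a basis of $H^\bullet(X_Q,\ZZ)$. Every other monomial in the classes $\nu_i$ and $\nu_M$ is an integer combination of basis monomials of smaller weight. The relations expressing squares of generators and products of incompatible pairs form a quadratic Gr\"obner basis of the ideal of all relations.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:count}, applied to all quivers $Q\setminus K$, the number of normal monomials is the number of maximal cones of $\Sigma_Q$. It remains to construct the functionals required by Lemma~\ref{lem:criterion}.

Fix a normal monomial $b=b(K,\calS)$. Put $Q'=Q\setminus K$, and let $p$ be the projection onto $\RR^{Q'}$. Choose a sincere rigid representation $U$ of $Q'$ such that $\calS$ is the set of simple objects of the category $U^\perp$ of representations of $Q'$. Let $\sigma$ be the cone of $\Sigma_Q$ spanned by the summands of $U$, and let $a=[U]$. The point $a$ lies in the relative interior of $\sigma$. Its coordinates are positive on $Q'$ and zero on $K$. By \ref{Q1}, \ref{G3} and the unimodularity of the Euler form, the lattice in $\sigma^\perp$ has a basis consisting of the linear forms
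\[
x_i\quad(i\in K),\qquad n_B=\langle p(-),[B]\rangle\quad(B\in\calS).
\]
We take $\ell_b=\int_\sigma$, extended by zero to the other degrees. Since the generators are convex by Theorem~\ref{th:nef}, we can compute $\ell_b$ from the faces of their polytopes at $a$.

The face $\Pi(\nu_i)^a$ is the segment $[-x_i,0]$ if $i\in K$, and a point otherwise. For $B\in\calS$, we have $\nu_{\widehat B}=\nu_B\circ p$, and near $a$ the function $\nu_B$ is given by Lemma~\ref{lem:hom}. By Lemma~\ref{lem:faces}, the face $\Pi(\nu_{\widehat B})^a$ is the segment $[0,n_B]$. Hence $\ell_b(b)=1$.

We now claim that if $n_B$ occurs in $\Pi(\nu_M)^a$, then either $M=\widehat B$ or $\wt(\nu_M)>\wt(\nu_{\widehat B})$. Let $M'$ be the largest subrepresentation of $M$ supported on $Q'$. For every representation $U'$ of $Q'$, we have $\hom(U',M)=\hom(U',M')$. By Lemma~\ref{lem:hom}, the restriction of $\nu_M$ to $\RR^{Q'}$ therefore coincides near $a$ with $x\mapsto h_{M'}(\langle x,-\rangle)$, computed for the quiver $Q'$.

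Restricting a support function to $\RR^{Q'}$ amounts to projecting its polytope along the forms $x_i$, $i\in K$. This projection does not change the coefficients at the forms $n_B$. So $n_B$ occurs in the projected face, and Lemma~\ref{lem:faces} has two consequences. First, $B$ is a subquotient of $M'$, whence
\[
\dim B_v\le\dim M_v\qquad\text{for all }v\in Q'.
\]
Second, $n_B$ itself is a direction of the projected face. Since $\nu_M$ depends only on the coordinates in $\core(M)$, the same is true of $n_B$. As $\core(M)$ is a subtree, this gives
\[
\core(\widehat B)=\core(B)\subset\core(M).
\]
The representations $B$ and $\widehat B$ agree on $\core(B)$, so $\wt(\nu_{\widehat B})\le\wt(\nu_M)$. Equality holds only if $\widehat B$ and $M$ have the same core and the same dimensions on it, that is, only if $M=\widehat B$. This proves the claim.

Finally, let $m$ be a monomial with $\ell_b(m)\ne0$. By Lemma~\ref{lem:mixed}, its factors can be matched with the forms $x_i$ and $n_B$ so that each form occurs in the face of its partner. The partner of $x_i$ is either $\nu_i$ or some $\nu_M$, which has larger weight. The partner of $n_B$ is some $\nu_M$, and by the claim it is either $\nu_{\widehat B}$ or a generator of larger weight. Thus $m=b$ or $\wt(m)>\wt(b)$, and Lemma~\ref{lem:criterion} completes the proof.
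\end{proof}

The proof also determines the multiplication: the coefficients $c_b$ of a monomial $m=\sum c_bb$ are the solution of the unitriangular system
\[
\ell_{b'}(m)=\sum_bc_b\,\ell_{b'}(b).
\]
For a product of two generators, all the numbers in this system are mixed areas of lattice polygons.

\begin{example}
Let $Q$ be the quiver $1\to2\leftarrow3$. Its non-injective indecomposable representations have dimension vectors $(0,1,1)$, $(1,1,0)$, $(0,1,0)$ and cores $\{1,2\}$, $\{2,3\}$, $\{1,2,3\}$. The corresponding generators are
\begin{gather*}
\alpha=\max(0,-x_1,x_2-x_1),\qquad \beta=\max(0,-x_3,x_2-x_3),\\
\gamma=\max(0,-x_1,-x_3,-x_1-x_3,x_2-x_1-x_3),
\end{gather*}
of weights $3$, $3$, $4$. The normal quadratic monomials are $\nu_1\nu_2$, $\nu_1\nu_3$, $\nu_2\nu_3$, $\alpha\nu_3$, $\beta\nu_1$ and $\alpha\beta$. Computing mixed volumes, one finds that the Gr\"obner basis consists of the relations $\nu_i^2=0$ and
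\begin{gather*}
\alpha^2=\alpha\nu_1=\alpha\nu_2=\nu_1\nu_2,\qquad
\beta^2=\beta\nu_2=\beta\nu_3=\nu_2\nu_3,\\
\gamma\nu_1=\beta\nu_1,\qquad \gamma\nu_2=\nu_1\nu_2+\nu_2\nu_3,\qquad \gamma\nu_3=\alpha\nu_3,\\
\alpha\gamma=\alpha\nu_3+\nu_1\nu_2,\qquad \beta\gamma=\beta\nu_1+\nu_2\nu_3,\qquad \gamma^2=\alpha\nu_3+\beta\nu_1 .
\end{gather*}
\end{example}

\subsection{Comparison with antichains}

The $h$-vector of the cluster complex is known to count antichains in the poset of positive roots by cardinality \cite{Ath,FR}. Combined with that result, our basis matches antichains more closely. Define the \emph{support} of the monomial $b(K,\calS)$ to be the union of $K$ and the cores of the members of $\calS$. The support of an antichain is the union of the supports of its roots.

\begin{corollary}\label{cor:antichains}
Let $K\subset L$ be sets of vertices, and let $k\ge0$. The number of basis monomials $b(K,\calS)$ with $k$ factors and support $L$ equals the number of antichains of cardinality $k$ and support $L$ whose simple roots are precisely the $e_i$, $i\in K$.
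\end{corollary}

\begin{proof}
By Proposition~\ref{prop:extension}, the basis monomials with support contained in $L$ correspond to the basis monomials for the full subquiver $L$. By Theorem~\ref{th:main}, they are counted by the Betti numbers of $X_L$, and so are the antichains supported in $L$. By inclusion--exclusion, the two counts for a given $k$ and a given support agree after summation over $K$.

On either side, deleting the part indexed by $K$ leaves an arbitrary object with support $L\setminus K$ and with no factors $\nu_i$, respectively no simple roots. So the statement for $K\ne\emptyset$ follows by induction on $|L|$, and the statement for $K=\emptyset$ follows by subtraction.
\end{proof}

\end{document}
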